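# Coherent sheaves on formal singularities via DG Lie algebras: beyond complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raskin identified coherent sheaves on a formal complete intersection with the modules over its tangent Lie algebra that have finitely generated cohomology. We extend this description to every singularity with bounded structure sheaf. We show that his statement holds verbatim exactly when the structure sheaf is bounded and the tangent complex is finite-dimensional. For ordinary rings it therefore characterizes complete intersections. With "finitely presented" in place of "finitely generated", it holds for a bounded singularity exactly when the Yoneda algebra is coherent. We also extend the underlying coherence criterion to closed immersions of infinite Tor-dimension. For ordinary rings the results hold in every characteristic, including mixed characteristic.

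## 1. Introduction

### 1.1. Previous results

Let $z$ be a closed point of a derived scheme $Z$, almost of finite type over a field of characteristic zero. Let $\widehat Z$ be the spectrum of the completed local ring, and let $\mathfrak g=T_{Z,z}[-1]$ be the tangent Lie algebra. Raskin [Ra, Theorems 2.1 and 1.1] proved the following in characteristic zero.

* **(R1)** Let $X$ be affine, Noetherian and complete along a quasi-smooth closed immersion $i:Y\to X$, with $Y$ almost of finite type. Then $\operatorname{Coh}(X)$ is the category of ind-coherent sheaves $M$ on $X^\wedge_Y$ such that $i^!M$ is coherent.
* **(R2)** If $Z$ is quasi-smooth, then $\operatorname{Coh}(\widehat Z)$ is the category of $\mathfrak g$-modules whose cohomology is finitely generated over $H^*(\mathfrak g)$.

The strongest related results that I know are these.

* Chen and Dhillon [CD, §2.3] develop results of type (R1) for formal completions of stacks. The condition "$i^!M$ is coherent" can describe $\operatorname{Coh}(X)$ only if $i^!$ preserves coherence, which excludes the inclusion of a singular point.
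* Greenlees and Stevenson [GS] prove a Koszul duality for bounded derived categories in the presence of a Gorenstein normalization. Under a coherence hypothesis, they compare their finiteness condition with Rouquier's locally finitely presented functors [Rq].
* For certain smooth DG algebras with coherent or Noetherian cohomology, perfect modules are detected by their cohomology [RS, §5], [Ma]. Bouhada [Bo] proves bounded Koszul dualities for graded Koszul algebras.
* For an ordinary local ring, Roos [Ro1] showed that coherence of $\operatorname{Ext}^*_R(k,k)$ makes $\operatorname{Ext}^*_R(k,F)$ finitely presented for every finite module $F$; see [IMT, §5]. Bøgvad and Halperin [BH] showed that $\operatorname{Ext}^*_R(k,k)$ is Noetherian only for complete intersections.

### 1.2. Conventions

A *Noetherian DG ring* $R$ is strictly graded-commutative and lives in nonnegative homological degrees, with $H_0(R)$ Noetherian and each $H_n(R)$ finitely generated. It is *bounded* if $H_n(R)=0$ for $n\gg0$. The category $\operatorname{Coh}(R)\subset D(R)$ consists of the objects whose total homology is finitely generated over $H_0(R)$. All categories carry their usual enhancements.

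Modules over noncommutative algebras are right modules unless stated otherwise. A graded module $L$ has *type $FP_n$* if there is an exact sequence $L_n\to\dots\to L_0\to L\to0$ with all $L_i$ finitely generated and graded free. Thus $FP_0$ means finitely generated and $FP_1$ means finitely presented. A graded algebra is *coherent* if every map of finitely generated graded free modules has finitely generated kernel. In that case the finitely presented modules have type $FP_\infty$ and are closed under kernels, cokernels and extensions.

A *local singularity* is a Noetherian DG ring $R$ such that:

* $(R_0,\mathfrak m,k)$ is a complete Noetherian local ring, each $R_n$ is finite over $R_0$, and $\partial R_1\subset\mathfrak m$;
* either $R=R_0$ is an ordinary ring, or $\mathbb Q\subset R_0$.

For such $R$, put
$$E=\operatorname{RHom}_R(k,k),\qquad A=H^*(E),\qquad \Phi=\operatorname{RHom}_R(k,-):D(R)\to\operatorname{Mod}(E).$$
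The algebra $A$ is the enveloping algebra of the homotopy Lie algebra $\pi$ of $R$ ([Av1, Theorem 10.2.1], [Av2]). If $\operatorname{Spec}R=\widehat Z$, then $\operatorname{Mod}(E)\simeq\mathfrak g\text{-mod}$ and $\pi=H^*(\mathfrak g)$; see [Ra, §3.2].

If $R$ is bounded, let $c$ be the top degree of nonzero homology of the Koszul complex on minimal generators of the maximal ideal of $H_0(R)$. For an ordinary ring, $c=\operatorname{edim}R-\operatorname{depth}R$.

Let $\operatorname{Mod}_{fg}(E)$ and $\operatorname{Mod}_{fp}(E)$ consist of the modules whose cohomology is finitely generated, respectively finitely presented, over $A$. Following [Rq, §4], call an $E$-module $N$ *locally finitely generated* if, for every perfect $P$, there is a map $P'\to N$ with $P'$ perfect such that $\operatorname{Ext}^*_E(P,P')\to\operatorname{Ext}^*_E(P,N)$ is surjective.

### 1.3. Results

The functor $\Phi$ is fully faithful on $\operatorname{Coh}(R)$. This is standard and is recalled in §4. The problem is to determine its essential image $\mathcal C$.

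**Theorem A.** *Let $R$ be a local singularity.*

1. *If $R$ is bounded, then $\mathcal C$ is the category of locally finitely generated $E$-modules. It contains every module whose cohomology has type $FP_c$.*
2. *If $R$ is bounded, then $\mathcal C=\operatorname{Mod}_{fp}(E)$ if and only if $A$ is coherent.*
3. *The following are equivalent:*
   * *(a) $\mathcal C=\operatorname{Mod}_{fg}(E)$;*
   * *(b) $\mathcal C$ contains every module whose cohomology is a cyclic $A$-module;*
   * *(c) $R$ is bounded and $\dim_k\pi<\infty$;*
   * *(d) $R$ is bounded and $\operatorname{Mod}_{fg}(E)$ is closed under cones.*

   *For an ordinary ring, these conditions hold if and only if $R$ is a complete intersection.*

Part (3) gives the exact range of (R2). This range includes derived schemes that are not quasi-smooth, such as $\operatorname{Spec}k[y]/(y^m)$ with $y$ in homological degree $2$ and $m\geq2$. For an ordinary ring that is not a complete intersection, the failure of (d) shows that no DG equivalence $\operatorname{Coh}(R)\simeq\operatorname{Mod}_{fg}(E)$ exists at all.

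Part (2) applies to every generalized Golod ring, since these have coherent Yoneda algebras [IMT, §5]. They include Golod rings, ordinary rings with $c\le3$, and Gorenstein rings with $c=4$ [AKM]. For example,
$$\operatorname{Coh}(\widehat Z)\simeq\mathfrak g\text{-mod}_{fp}$$
at every closed point of every reduced subscheme of a smooth fourfold.

To extend (R1), let $R$ be a Noetherian DG ring with $H_0(R)$ complete along an ideal $I$. Let $D_I(R)$ consist of the objects with $I$-power torsion homology. In the setting of (R1), its cohomologically bounded below part agrees with that of $\operatorname{IndCoh}(X^\wedge_Y)$. Let $\Gamma:D(R)\to D_I(R)$ be right adjoint to the inclusion, and put $\operatorname{Coh}_I(R)=\operatorname{Coh}(R)\cap D_I(R)$.

A *Koszul complex for $I$* is one on a finite sequence that generates an ideal with the same radical as $I$. Write $\langle G\rangle_1$ for the summands of finite sums of shifts of $G$. Write $\langle G\rangle_{n+1}$ for the summands of extensions of an object of $\langle G\rangle_1$ by an object of $\langle G\rangle_n$. The union of these classes is $\operatorname{thick}(G)$.

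**Theorem B.** *Let $R$ be bounded, let $G\in\operatorname{Coh}_I(R)$, and put $A_G=\operatorname{Ext}^*_R(G,G)$. In (1) and (2), assume that $\langle G\rangle_{n+1}$ contains a Koszul complex for $I$.*

1. *If $M\in D_I(R)$ and $\operatorname{Ext}^*_R(G,M)$ has type $FP_n$ over $A_G$, then $M\simeq\Gamma F$ for some $F\in\operatorname{Coh}(R)$.*
2. *The functor $\Gamma$ gives an equivalence*
$$\operatorname{Coh}(R)\simeq\{M\in D_I(R):\operatorname{Ext}_R^*(G,M)\text{ is finitely presented over }A_G\}\tag{$*$}$$
*if and only if $\operatorname{Ext}^*_R(G,F)$ is finitely generated over $A_G$ for all $F\in\operatorname{Coh}_I(R)$.*
3. *Let $i:Y=\operatorname{Spec}S\to\operatorname{Spec}R$ be a closed immersion with $S\in\operatorname{Coh}(R)$ and $H_0(S)=H_0(R)/I$. Take $G=S$, so that $\operatorname{Ext}^*_R(G,M)=H^*(i^!M)$. Then $(*)$ holds in each of these cases:*
   * *(a) $i$ has finite Tor-dimension.*
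   * *(b) $R$ is the Koszul algebra of a finite sequence in a regular ring, and $Y$ is arbitrary. Here $A_G$ is Noetherian.*
   * *(c) $S$ is an ordinary regular ring and $A_G$ is coherent. For regular $S$, coherence is also necessary.*

In case (a), the condition in $(*)$ says that $i^!M$ is coherent. This recovers (R1) for bounded $X$. Case (b) removes the quasi-smoothness assumption on $i$ when $X$ is a derived complete intersection, and it gives (R2) when $Y$ is the closed point.

The last theorem shows the limits of any criterion stated in terms of cohomology.

**Theorem C.**

1. *Let $R$ be a bounded local singularity with $E$ formal, for instance the completion of a commutative Koszul algebra. If $A$ is not coherent, there are $E$-modules $N\in\mathcal C$ and $N'\notin\mathcal C$ with $H^*N\cong H^*N'$ as $A$-modules.*
2. *For every $n\ge1$, one cannot replace $FP_n$ by $FP_{n-1}$ in Theorem B(1), even for ordinary Artinian rings and $G=k$. For every $c\ge1$, there is a derived local singularity for which $FP_c$ cannot be replaced by $FP_{c-1}$ in Theorem A(1).*

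### 1.4. What is new, and sources of the methods

To my knowledge, the classification A(3), the sharp $FP_n$ criterion, Theorem B for general immersions of infinite Tor-dimension, and Theorem C are new. Parts A(1) and A(2) need no Gorenstein, grading or Koszul hypothesis, and A(1) needs no coherence hypothesis. For Gorenstein rings satisfying a coherence hypothesis they are close to [GS]. For ordinary rings, the inclusion $\mathcal C\subset\operatorname{Mod}_{fp}(E)$ in A(2) is due to Roos.

The proofs use Adams resolutions and Kelly's ghost lemma [Ke], as in [Rq] and [ABIM]. The hypothesis on $G$ is the proxy-smallness of [DGI]. For ordinary rings, Proposition 5.1 is closely related to Pollitz's characterization of complete intersections by support varieties [Po1]. The examples in §6 are modelled on the Stallings–Bieri groups; compare [Ro2].

## 2. Preliminaries

Let $R$ be a Noetherian DG ring with $H_0(R)$ complete along $I$. Let $K$ be a Koszul complex for $I$, on a sequence $a_1,\dots,a_r$. We use these standard facts ([DG], [Lu, §4], [St, Tag 091N]).

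* The functor $\Gamma$ is an equivalence from the derived $I$-complete objects to $D_I(R)$. It is computed by a finite Čech complex, so it preserves boundedness.
* An object is derived complete if and only if its homology modules are.
* Derived complete modules include the finitely generated ones and are closed under cokernels. If $C$ is derived complete and $C=aC$ for some $a\in I$, then $C=0$.

The next lemma is essentially (R1) for a derived zero locus. We give a proof that needs no base field.

**Lemma 2.1.** *The functor $\Gamma$ is fully faithful on $\operatorname{Coh}(R)$. An object $M\in D_I(R)$ lies in $\Gamma\operatorname{Coh}(R)$ if and only if the total module $\operatorname{Ext}^*_R(K,M)$ is finitely generated over $H_0(R)$.*

*Proof.* Coherent objects are derived complete, which gives full faithfulness.

Write $M=\Gamma F$ with $F$ derived complete. Since $K\in D_I(R)$, we have
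$$\operatorname{RHom}_R(K,M)\simeq\operatorname{RHom}_R(K,F)\simeq\Sigma^{-r}K\otimes_RF.$$
This is coherent if $F$ is.

For the converse, induction on $r$ reduces us to the following claim: if $F$ is derived complete, $a\in\sqrt I$, and the cone $F'$ of $a:F\to F$ is coherent, then $F$ is coherent.

The module $H_j(F)/aH_j(F)$ embeds in $H_j(F')$. So it is finitely generated, and it is zero for almost all $j$. Lift generators to a map $H_0(R)^{m_j}\to H_j(F)$, with $m_j=0$ for almost all $j$. The cokernel $C$ is derived complete and satisfies $C=aC$. Hence $C=0$. ∎

**Lemma 2.2.** *Given $F\in\operatorname{Coh}(R)$ and $P\in\operatorname{Coh}_I(R)$, there is a map $P'\to F$ with $P'\in\operatorname{Coh}_I(R)$ that is surjective on $\operatorname{Ext}^*_R(P,-)$.*

*Proof.* The object $P$ is a finite extension of shifted modules killed by $I$. So there is $t$ with $a_j^t\operatorname{id}_P=0$ for all $j$. These powers kill $\operatorname{Ext}^*_R(P,L)$ for every $L$.

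Put $F_0=F$, and let $F_j$ be the fibre of $a_j^t:F_{j-1}\to F_{j-1}$. Each map $F_j\to F_{j-1}$ is surjective on $\operatorname{Ext}^*_R(P,-)$. The object $P'=F_r$ is a shifted Koszul complex on $F$, so it lies in $\operatorname{Coh}_I(R)$. ∎

A morphism $f$ is a *$G$-ghost* if $\operatorname{Ext}^*(G,f)=0$, and a *$G$-coghost* if $\operatorname{Ext}^*(f,G)=0$. Each class is closed under composition with arbitrary morphisms.

**Lemma 2.3** (ghost lemma, [Ke], [Rq]). *Let $C\in\langle G\rangle_m$. A composite of $m$ $G$-ghosts is a $C$-ghost, and a composite of $m$ $G$-coghosts is a $C$-coghost.*

*Proof.* The case $m=1$ is clear, and the conclusion passes to summands. Take a triangle $C'\to C\to C''$ with $C'\in\langle G\rangle_{m-1}$ and $C''\in\langle G\rangle_1$. A map out of $C$ followed by $m-1$ ghosts vanishes on $C'$ by induction. It therefore factors through $C''$, and one more ghost kills it. The second statement is dual. ∎

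## 3. Proof of Theorem B

Write $h(M)=\operatorname{Ext}^*_R(G,M)$. Since $G\in D_I(R)$, we have $h(\Gamma F)=h(F)$. Every map from a finitely generated free $A_G$-module to $h(M)$ is induced by a map $G'\to M$, where $G'$ is a finite sum of shifts of $G$.

**Part (1).** Let $K\in\langle G\rangle_{n+1}$ be a Koszul complex for $I$. Choose an exact sequence
$$L_n\to\dots\to L_0\to h(M)\to0$$
with each $L_j$ finitely generated and free. Put $\Omega_0=h(M)$ and $\Omega_{j+1}=\ker(L_j\to\Omega_j)$.

We construct objects $M_j$ with $h(M_j)\cong\Sigma^j\Omega_j$, starting from $M_0=M$. Given $M_j$ with $j\le n$, realize the surjection $\Sigma^jL_j\to\Sigma^j\Omega_j$ by a map $G_j\to M_j$, and let $M_{j+1}$ be its cone. The long exact sequence shows that $M_j\to M_{j+1}$ is a $G$-ghost and that $h(M_{j+1})\cong\Sigma^{j+1}\Omega_{j+1}$.

The fibre $P$ of $M\to M_{n+1}$ is an iterated extension of $G_0,\dots,G_n$, so it is coherent. By Lemma 2.3, $M\to M_{n+1}$ is a $K$-ghost. Therefore
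$$\operatorname{Ext}^*_R(K,P)\to\operatorname{Ext}^*_R(K,M)$$
is surjective. Its source is finitely generated over $H_0(R)$, because $K$ is perfect. Lemma 2.1 now gives $M\in\Gamma\operatorname{Coh}(R)$.

**Part (2).** Necessity is clear. Suppose that $h(F)$ is finitely generated for all $F\in\operatorname{Coh}_I(R)$.

First, $A_G$ is coherent. Indeed, a map of finitely generated free modules is induced by a map $G'\to G''$ of finite sums of shifts of $G$. Its kernel is a quotient of $h(F)$, where $F\in\operatorname{Coh}_I(R)$ is the fibre of that map. Thus finitely presented modules have type $FP_\infty$. By (1), the right side of $(*)$ is contained in $\Gamma\operatorname{Coh}(R)$.

Conversely, Lemma 2.2 with $P=G$ shows that $h(F)$ is finitely generated for every $F\in\operatorname{Coh}(R)$. Choose a finite sum $G'$ of shifts of $G$ and a map $G'\to F$ that is surjective on $h$. Its fibre $F'$ is coherent, so the kernel $h(F')$ of $h(G')\to h(F)$ is finitely generated. Hence $h(F)$ is finitely presented. Full faithfulness is part of Lemma 2.1.

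**Part (3).** In each case we check that $\operatorname{thick}(S)$ contains a Koszul complex for $I$, and that the condition in (2) holds.

*(a)* Let $K$ be the Koszul complex on generators of $I$. It has finitely many nonzero homology modules, and each is an $H_0(S)$-module. So $K$ lies in the localizing subcategory generated by $S$. Both objects are compact, so $K\in\operatorname{thick}(S)$ by [Ne2, Lemma 2.2]. Since $S$ is perfect, $h(F)$ is finite over $H_0(R)$ for coherent $F$.

*(b)* Write $R=Q\langle e_1,\dots,e_p\rangle$, with $Q$ regular and $\partial e_j\in Q$. The kernel of the multiplication $R\otimes_QR\to R$ is generated by the cycles $e_j\otimes1-1\otimes e_j$, and $R\otimes_QR$ is the exterior algebra over $R$ on these cycles. The powers of this kernel form a finite filtration whose quotients are finite sums of shifts of the diagonal bimodule. Tensoring with $S$ over $R$ gives $R\otimes_QS\in\operatorname{thick}(S)$.

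Let $K'$ be the Koszul complex over $Q$ on generators of the preimage of $I$. As complexes over $Q$, both $S$ and $K'$ are perfect, and they have the same support. By the Hopkins–Neeman theorem [Ne1], they generate the same thick subcategory. Hence
$$R\otimes_QK'\in\operatorname{thick}(R\otimes_QS)\subset\operatorname{thick}(S),$$
and $R\otimes_QK'$ is a Koszul complex for $I$.

Gulliksen's finiteness theorem ([Gu]; see [Po2] for Koszul algebras of arbitrary sequences) states that, for coherent $G$ and $F$, the module $h(F)$ is finitely generated over a polynomial ring $Q[\chi_1,\dots,\chi_p]$ acting through $A_G$. So $A_G$ is Noetherian and the condition in (2) holds.

*(c)* Every object of $\operatorname{Coh}_I(R)$ is a finite extension of shifts of finite $S$-modules, and these are perfect over $S$. Thus $\operatorname{thick}(S)=\operatorname{Coh}_I(R)$. This category contains the Koszul complexes for $I$ because $R$ is bounded.

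If $A_G$ is coherent, the objects $F$ with $h(F)$ finitely presented form a thick subcategory containing $S$. So the condition in (2) holds. Conversely, the proof of (2) shows that $(*)$ forces $A_G$ to be coherent. ∎

## 4. Proof of Theorem A(1) and A(2)

From now on $R$ is a local singularity and $I$ is the maximal ideal of $H_0(R)$. The superscripts $+$ and $\ge a$ refer to lower bounds on cohomology.

**Lemma 4.1.** *The functor $\Phi:D_I^+(R)\to\operatorname{Mod}^+(E)$ is an equivalence, with inverse $-\otimes^L_Ek$.*

*Proof.* The functor $-\otimes_E^Lk$ is left adjoint to $\Phi$. The $R$-module $k$ has a semifree resolution with finitely many generators in each nonnegative homological degree. So $\Phi$ preserves lower cohomological bounds, and it commutes with sums and sequential colimits of objects of $D^{\ge a}(R)$.

Fix $a$. Let $\mathcal S$ be the class of $E$-modules $N$ such that $N\otimes^L_Ek\in D_I^{\ge a}(R)$ and the unit $N\to\Phi(N\otimes^L_Ek)$ is invertible. It contains all sums of modules $\Sigma^{-d}E$ with $d\ge a$. It is closed under extensions and sequential colimits.

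Let $N=N_0$ have $H^{<a}N=0$. Since $A^{<0}=0$ and $A^0=k$ is a field, there is a map $L_0\to N_0$ from such a sum that is surjective on cohomology and bijective on $H^a$. Its cone $N_1$ again has $H^{<a}N_1=0$, and $N_0\to N_1$ is zero on cohomology.

Iterating gives triangles $L_j\to N_j\to N_{j+1}$ with $\operatorname{colim}N_j=0$. So $N$ is the colimit of the fibres of $N\to N_j$. These fibres are iterated extensions of $L_0,\dots,L_{j-1}$. Hence $N\in\mathcal S$.

For $M\in D^+_I(R)$, it follows that the cone of the counit $\Phi M\otimes_E^Lk\to M$ lies in $D^+_I(R)$ and is killed by $\Phi$. But $\Phi$ kills no nonzero object of $D^+_I(R)$, because the lowest cohomology of such an object has nonzero socle. So the counit is invertible. ∎

Since $\Phi F=\Phi\Gamma F$, Lemmas 2.1 and 4.1 show that $\Phi$ is fully faithful on $\operatorname{Coh}(R)$. They also give, for $M\in D_I^+(R)$,
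$$\Phi M\in\mathcal C\iff M\in\Gamma\operatorname{Coh}(R)\iff\operatorname{Ext}^*_R(K,M)\text{ is finite over }H_0(R).\tag{4.1}$$
Here and below, $K$ is the Koszul complex on minimal generators of $I$. Moreover, $\Phi$ identifies $\operatorname{Coh}_I(R)=\operatorname{thick}(k)$ with the perfect $E$-modules.

Suppose that $R$ is bounded. The homology of $K$ consists of finite-dimensional $k$-vector spaces in degrees $0,\dots,c$. Truncation therefore gives
$$K\in\langle k\rangle_{c+1}.\tag{4.2}$$

**Proof of A(1).** Objects of $\mathcal C$ are locally finitely generated by Lemma 2.2.

Conversely, let $N$ be locally finitely generated. Taking $P=E$ shows that $H^*N$ is bounded below. So $N=\Phi M$ with $M\in D_I^+(R)$. Taking $P=\Phi K$ shows that $\operatorname{Ext}^*_R(K,M)$ is a quotient of $\operatorname{Ext}^*_R(K,P')$ for some $P'\in\operatorname{Coh}_I(R)$. By (4.1), $N\in\mathcal C$.

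If $H^*N$ has type $FP_c$, it is again bounded below, so $N=\Phi M$ with $M\in D_I^+(R)$. Theorem B(1) with $G=k$, together with (4.2), gives $N\in\mathcal C$. ∎

**Proof of A(2).** If $A$ is coherent, combine Theorem B(3c) for $S=k$ with Lemma 4.1. This applies because finitely presented $A$-modules are bounded below.

Conversely, if $\mathcal C=\operatorname{Mod}_{fp}(E)$, then $\operatorname{Ext}^*_R(k,F)$ is finitely generated for every coherent $F$. The proof of Theorem B(2) shows that $A$ is coherent. ∎

## 5. The exact range of Raskin's theorem

We construct $E$-modules with cyclic cohomology from the stages of Tate's resolution of $k$. We then show that these modules can all lie in $\mathcal C$ only if the resolution has finitely many variables.

### 5.1. Acyclic closures

We recall the following from [Av1, §§6.1, 6.3]. The *acyclic closure* of $k$ is a resolution
$$T=R\langle x_1,x_2,\dots\rangle\xrightarrow{\ \simeq\ }k.$$
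It is obtained by adjoining variables, in nondecreasing positive degrees, to kill minimal generators of homology. Odd variables are exterior variables, and even variables are divided power variables. There are finitely many in each degree.

Put $T_j=R\langle x_1,\dots,x_j\rangle$. Then $T_0=R$, and $T_e=K$, where $e$ is the number of variables of degree $1$. The minimality theorem of Gulliksen and Schoeller [Av1, Theorem 6.3.4] states that $k\otimes_RT$ has zero differential. Consequently:

* $\operatorname{Tor}^R(k,T_j)\to\operatorname{Tor}^R(k,k)$ is injective;
* $\operatorname{Ext}^*_R(T_j,k)\to\operatorname{Ext}^*_R(T_{j-1},k)$ is surjective;
* by the Poincaré–Birkhoff–Witt theorem, the number of variables of degree $d$ is $\dim_k\pi^d$.

Let $d=|x_j|$. Differentiation with respect to $x_j$ gives an exact sequence of DG $R$-modules
$$0\to T_{j-1}\to T_j\to\Sigma^dT_{j-1}\to0\qquad(d\text{ odd}),\tag{5.1}$$
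$$0\to T_{j-1}\to T_j\to\Sigma^dT_j\to0\qquad(d\text{ even}).\tag{5.2}$$

**Proposition 5.1.** *If every $T_j$ has bounded homology, then $T$ has finitely many variables, and at most $c$ of them are even.*

*Proof.* Let $s_j$ be the top degree of nonzero homology of $T_j$, and put $U_j=\Sigma^{-s_j}T_j$. Thus $H_0(U_j)\neq0$.

*Step 1. For $j>e$ there is a morphism $u_j:U_j\to U_{j-1}$ that is bijective on $H_0$. If $x_j$ is even, then $u_j$ is a $k$-coghost.*

Here $d=|x_j|\ge2$. Suppose first that $d$ is odd. By (5.1), the map $H_i(T_j)\to H_{i-d}(T_{j-1})$ is bijective for $i\ge s_{j-1}+2$. Hence
$$s_j=s_{j-1}+d,\tag{5.3}$$
and $T_j\to\Sigma^dT_{j-1}$ is bijective on top homology. Let $u_j$ be the corresponding shift of this map.

Suppose that $d$ is even. Let $\delta:\Sigma^dT_j\to\Sigma T_{j-1}$ be the connecting morphism of (5.2). In the exact sequence
$$H_i(T_j)\to H_{i-d}(T_j)\xrightarrow{\ \delta\ }H_{i-1}(T_{j-1})\to H_{i-1}(T_j),$$
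the outer terms vanish for $i\ge s_j+2$. Hence $s_{j-1}=s_j+d-1$, and $\delta$ is bijective on top homology. Let $u_j$ be the corresponding shift of $\delta$. Since $\operatorname{Ext}^*_R(T_j,k)\to\operatorname{Ext}^*_R(T_{j-1},k)$ is surjective, $\delta$ is a $k$-coghost.

*Step 2. There are at most $c$ even variables.*

Otherwise, choose $j$ such that $x_{e+1},\dots,x_j$ include $c+1$ even variables. Consider
$$u=u_{e+1}\circ\dots\circ u_j:U_j\to U_e=\Sigma^{-c}K.$$
After absorbing the odd steps into neighbouring maps, $u$ is a composite of $c+1$ $k$-coghosts. By (4.2) and Lemma 2.3, it is a $U_e$-coghost. Applying this to $\operatorname{id}_{U_e}$ gives $u=0$. But $u$ induces a bijection between nonzero groups $H_0$, a contradiction.

*Step 3. There are finitely many variables.*

By Step 2, choose $m\ge e$ such that every $x_j$ with $j>m$ is odd. These variables have degree at least $3$. We claim that $T_j$ has no homology in odd degrees for $j\ge m$.

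If not, let $i$ be the least odd integer such that $H_i(T_j)\ne0$ for some $j\ge m$. For any $l\ge m$, the sequence (5.1) shows that the kernel of $H_i(T_l)\to H_i(T_{l+1})$ is a quotient of $H_{i+1-|x_{l+1}|}(T_l)$. This degree is odd and less than $i$, so the kernel is zero. Thus $H_i(T_j)$ embeds in $H_i(T)=0$. This contradiction proves the claim.

In particular, $s_j$ is even for all $j\ge m$. If $x_{m+1}$ existed, (5.3) would make $s_{m+1}-s_m$ odd. So $T=T_m$. ∎

### 5.2. Proof of Theorem A(3)

**(a)⇒(b)** is clear.

**(b)⇒(c).** Let $J$ be the injective hull of $k$ over $R_0$, and put $L^\vee=\operatorname{Hom}_{R_0}(L,J)$. The modules $H_i(T_j)$ are finitely generated, so $T_j^\vee\in D_I^{\ge0}(R)$. Adjunction gives
$$\operatorname{RHom}_R(L,T_j^\vee)\simeq(L\otimes^L_RT_j)^\vee.\tag{5.4}$$

The augmentation $T_j\to k$ dualizes to a map $k\to T_j^\vee$. This induces an $A$-linear map $A\to H^*\Phi(T_j^\vee)$. By (5.4), that map is dual to the injection $\operatorname{Tor}^R(k,T_j)\to\operatorname{Tor}^R(k,k)$, so it is surjective. Thus $\Phi(T_j^\vee)$ has cyclic cohomology, and by (b) it lies in $\mathcal C$.

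By (4.1) and (5.4), $K\otimes_RT_j$ has bounded homology. Now let $L$ be any DG module with finitely generated homology in each degree, and let $a\in\mathfrak m$. The module $H_i(L)/aH_i(L)$ embeds in $H_i(\operatorname{cone}(a:L\to L))$. By Nakayama's lemma, $L$ is bounded if this cone is. Applying this $e$ times shows that $T_j$ is bounded.

In particular, $R=T_0$ is bounded. Proposition 5.1 gives $\dim_k\pi<\infty$.

**(c)⇒(a) and (d).** By Poincaré–Birkhoff–Witt, $A=U(\pi)$ is Noetherian. So A(2) gives
$$\mathcal C=\operatorname{Mod}_{fp}(E)=\operatorname{Mod}_{fg}(E),$$
and $\mathcal C$ is closed under cones.

**(d)⇒(b).** Let $N\in\operatorname{Mod}_{fg}(E)$. Choose a map to $N$ from a finite sum of shifts of $E$ that is surjective on cohomology. Its cone lies in $\operatorname{Mod}_{fg}(E)$, and the cohomology of the cone is a shifted syzygy of $H^*N$. Iterating shows that $H^*N$ has type $FP_\infty$. By A(1), $N\in\mathcal C$.

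Finally, by theorems of Tate and Gulliksen, an ordinary local ring has finite-dimensional $\pi$ if and only if it is a complete intersection [Av1, Theorem 7.3.3]. ∎

If $R$ is bounded and $A$ is Noetherian, then (d) holds. So A(3) also recovers the theorem of Bøgvad and Halperin quoted in §1.1.

## 6. Proof of Theorem C

Suppose that $E$ is formal. Fix a quasi-isomorphism with $A$, and use it to identify DG $E$-modules with DG $A$-modules.

**Lemma 6.1.** *Let $L$ be a graded $A$-module, regarded as a DG module with zero differential. If $L\in\mathcal C$, then $L$ has type $FP_\infty$.*

*Proof.* We first check that the left $E$-module $k$ corresponds to the trivial left $A$-module. Let $V$ be a left DG $A$-module with cohomology $k$ in degree $0$. Write $V^0=B\oplus kv\oplus C$, where $B$ is the space of boundaries and $B\oplus kv$ is the space of cycles. The DG submodule $kv\oplus C\oplus V^{\ge1}$ is quasi-isomorphic to $V$. Its DG submodule $C\oplus V^{\ge1}$ is acyclic, and the quotient is the trivial module.

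Now write $L\simeq\Phi F$ with $F$ coherent. Then $L$ is bounded below and finite-dimensional in each degree, as is $A$. So each graded piece $\operatorname{Tor}_p^A(L,k)^q$ is finite-dimensional.

By Lemma 4.1, $L\otimes^L_Ak\simeq\Gamma F$ is bounded. Its cohomology is the sum of the spaces $\operatorname{Tor}^A_p(L,k)^q$, placed in degree $q-p$. Hence $\operatorname{Tor}^A_p(L,k)$ is finite-dimensional for each $p$. So every term of the minimal graded free resolution of $L$ is finitely generated. ∎

**Proof of C(1).** Since $A$ is not coherent, the proof of Theorem B(2) gives $F\in\operatorname{Coh}_I(R)$ such that $\operatorname{Ext}^*_R(k,F)$ is not finitely generated. Take $N=\Phi F$, and let $N'$ be $H^*N$ with zero differential. Then $N\in\mathcal C$, while $N'\notin\mathcal C$ by Lemma 6.1. ∎

**Proof of C(2).** Fix $n\ge1$ and $\varepsilon\in\{0,1\}$. If $\varepsilon=1$, take $k$ of characteristic zero. Let $k\oplus kx\oplus ky$ be the square-zero extension of $k$ with $x$ and $y$ in homological degree $\varepsilon$, and put
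$$R=(k\oplus kx\oplus ky)^{\otimes n}.$$
The ideal $I$ is nilpotent, so $R$ itself is a Koszul complex for $I$, on the empty sequence. Filtering by powers of the augmentation ideal gives $R\in\langle k\rangle_{n+1}$. If $\varepsilon=1$, then moreover $c=n$. It therefore suffices to find a module outside $\mathcal C$ whose cohomology has type $FP_{n-1}$.

The dual bar construction of $k\oplus kx\oplus ky$ is the free associative algebra $B$ on two generators $u,v$ of degree $\varepsilon+1$, with zero differential. By the Künneth formula, $E$ is formal and $A=B^{\otimes n}$. Write $u_i,v_i$ for the generators of the $i$-th factor.

Choose a nonzero finite-dimensional vector space $W$ with invertible operators $\gamma_1,\dots,\gamma_n$ such that
$$\gamma_i\gamma_j=(-1)^{\varepsilon+1}\gamma_j\gamma_i\qquad(i\ne j).$$
For $\varepsilon=1$, use identity operators. For $\varepsilon=0$, use the regular representation of the Clifford algebra with relations $\gamma_i^2=1$ and $\gamma_i\gamma_j=-\gamma_j\gamma_i$. Let $L=W[t]$, where $t$ has degree $\varepsilon+1$ and commutes with the $\gamma_i$. Make $L$ an $A$-module by letting $u_i$ act as $\gamma_it$ and $v_i$ act as zero.

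Resolve the left $A$-module $k$ by the tensor product of the $n$ complexes
$$Be_i\oplus Bf_i\to B,\qquad e_i\mapsto u_i,\quad f_i\mapsto v_i.$$
Then $\operatorname{Tor}^A(L,k)$ is the homology of a complex with underlying space
$$L\otimes\bigotimes_{i=1}^n(k\oplus ke_i\oplus kf_i).$$
Since every $v_i$ acts as zero, this complex is a direct sum of subcomplexes $C_\Lambda$. Here $\Lambda\subset\{1,\dots,n\}$ is the set of indices $i$ for which $f_i$ occurs.

If $\Lambda=\{1,\dots,n\}$, then $C_\Lambda$ is a copy of $L$ in homological degree $n$, which is infinite-dimensional. Otherwise, choose $i\notin\Lambda$. Then $C_\Lambda$ is the cone of a chain map given termwise by $\pm\gamma_it$. This map is injective with finite-dimensional cokernel, so $C_\Lambda$ has finite-dimensional homology.

Thus $\operatorname{Tor}^A_p(L,k)$ is finite-dimensional for $p<n$ and infinite-dimensional for $p=n$. So $L$ has type $FP_{n-1}$ but not $FP_n$. By Lemma 6.1, $L\notin\mathcal C$. ∎

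The case $n=2$, $\varepsilon=0$ is the ring
$$k[x,y,z,w]/\big((x,y)^2+(z,w)^2\big).$$
Its Yoneda algebra is not coherent. By C(1), no condition on the $A$-module $H^*N$ can describe its coherent sheaves, although A(1) still does. I do not know whether C(1) holds without formality.

## References

* [ABIM] L. Avramov, R.-O. Buchweitz, S. Iyengar, C. Miller, *Homology of perfect complexes*, Adv. Math. 223 (2010).
* [AKM] L. Avramov, A. Kustin, M. Miller, *Poincaré series of modules over local rings of small embedding codepth or small linking number*, J. Algebra 118 (1988).
* [Av1] L. Avramov, *Infinite free resolutions*, in Six Lectures on Commutative Algebra, Progr. Math. 166, 1998.
* [Av2] L. Avramov, *Local algebra and rational homotopy*, Astérisque 113–114 (1984).
* [BH] R. Bøgvad, S. Halperin, *On a conjecture of Roos*, in Lecture Notes in Math. 1183, 1986.
* [Bo] A. M. Bouhada, *Koszul duality for coherent sheaves*, arXiv:2607.14299.
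* [CD] H. Chen, G. Dhillon, *A Langlands dual realization of coherent sheaves on the nilpotent cone*, arXiv:2310.10539.
* [DG] W. Dwyer, J. Greenlees, *Complete modules and torsion modules*, Amer. J. Math. 124 (2002).
* [DGI] W. Dwyer, J. Greenlees, S. Iyengar, *Finiteness in derived categories of local rings*, Comment. Math. Helv. 81 (2006).
* [GS] J. Greenlees, G. Stevenson, *Morita theory and singularity categories*, Adv. Math. 365 (2020); arXiv:1702.07957.
* [Gu] T. Gulliksen, *A change of ring theorem with applications to Poincaré series and intersection multiplicity*, Math. Scand. 34 (1974).
* [IMT] S. Iyengar, S. Maitra, T. Tribone, *Unstable elements in cohomology and a question of Lescot*, arXiv:2507.23213.
* [Ke] G. M. Kelly, *Chain maps inducing zero homology maps*, Proc. Cambridge Philos. Soc. 61 (1965).
* [Lu] J. Lurie, *Derived algebraic geometry XII: Proper morphisms, completions, and the Grothendieck existence theorem*, 2011.
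* [Ma] X.-F. Mao, *Homologically smooth connected cochain DGAs*, arXiv:2407.14803.
* [Ne1] A. Neeman, *The chromatic tower for $D(R)$*, Topology 31 (1992).
* [Ne2] A. Neeman, *The connection between the K-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel*, Ann. Sci. École Norm. Sup. 25 (1992).
* [Po1] J. Pollitz, *The derived category of a locally complete intersection ring*, Adv. Math. 354 (2019).
* [Po2] J. Pollitz, *Cohomological supports over derived complete intersections and local rings*, Math. Z. 299 (2021).
* [Ra] S. Raskin, *Coherent sheaves on formal complete intersections via DG Lie algebras*, arXiv:1202.5182.
* [Ro1] J.-E. Roos, *Sur l'algèbre Ext de Yoneda d'un anneau local de Golod*, C. R. Acad. Sci. Paris 286 (1978).
* [Ro2] J.-E. Roos, *Finiteness conditions in commutative algebra and solution of a problem of Vasconcelos*, in Commutative Algebra: Durham 1981, Cambridge Univ. Press, 1982.
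* [Rq] R. Rouquier, *Dimensions of triangulated categories*, J. K-Theory 1 (2008).
* [RS] T. Raedschelders, G. Stevenson, *Proper connective differential graded algebras and their geometric realizations*, arXiv:1903.02849.
* [St] *The Stacks Project*.
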